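\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{corc}{Corollary C}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\newtheorem{cons}[equation]{Construction}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\SMCat}{\mathsf{SMCat}}
\newcommand{\Bord}{\mathsf{Bord}}
\newcommand{\Cart}{\mathsf{Cart}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Ord}{\mathsf{Ord}}
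\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calK}{\mathcal{K}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator*{\colim}{colim}

\title{The Gray algebra of bordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cartesian product of smooth manifolds makes the $(\infty,\infty)$-category of bordisms an associative algebra for the Gray tensor product, distributing coherently over disjoint union. The multiplication is assembled from functors $\Bord_n\otimes\Bord_m\to\Bord_{n+m}$, and it has oriented, spin, framed and embedded versions. The main step is a presentation of $\Bord_n$ as a colimit of Gray products of ordinals, indexed by bordisms with cubical corners. The cobordism hypothesis is not used.
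\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this note, we lift the ring structure of bordism theory to the higher categories of bordisms. We first present the bordism $(\infty,n)$-category by generators which are closed under products of manifolds. The multiplication, with all of its coherences, is then obtained by Day convolution.

\subsection*{Context}
Bordism has two basic operations. Disjoint union is the symmetric monoidal structure on the $(\infty,n)$-category $\Bord_n$ of \cite{lurie-tft}, \cite{cs}. Cartesian product gives the ring structure on Thom spectra, and on Quinn's spectra of manifolds with corners \cite{lm}, but in these spectra every bordism has been inverted. It does not define a functor out of $\Bord_n\times\Bord_m$, because the product of a $k$-morphism and an $l$-morphism ought to be a $(k+l)$-morphism.

The \emph{Gray tensor product} $\otimes$ adds dimensions in just this way. The boundary of a product of cells is given by a Leibniz rule, as is the boundary of a product of manifolds. Campion \cite{campion} constructed $\otimes$ as a monoidal structure on the $\infty$-category $\Cat_\omega$ of $(\infty,\infty)$-categories. One therefore expects $\Bord_\infty=\colim_n\Bord_n$ to be an algebra for it.

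\subsection*{Outlook}
This problem is formulated by Keidar and Neuhauser \cite[Introduction]{kn}, who observe that the product of manifolds has no categorical interpretation so far. They model $(\infty,n)$-categories as Segal presheaves on the full subcategory of \emph{lax grids} $[a_1]\otimes\dots\otimes[a_k]$. They announce future work which will realize $\Bord_n$ as such a presheaf and deduce the algebra structure, also for embedded bordisms and tangential structures. To our knowledge that work has not appeared. For framed bordisms, an algebra structure is also predicted by the cobordism hypothesis, through Masuda's tensor product of categorical spectra \cite{masuda}.

The difficulty lies in the corners. A morphism of $\Bord_n$ is \emph{globular}: its side faces are cylinders. A product of two globular bordisms is not globular. Its corners must be rearranged, and this must be done compatibly with all compositions, in families, and associatively.

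\subsection*{Present work}
Write $\SMCat_\omega$ for the $\infty$-category of symmetric monoidal $(\infty,\infty)$-categories, with the monoidal structure induced by $\otimes$ (Definition \ref{def:sm}). A \emph{cubical} $n$-bordism is one with corners modelled on $[0,1]^n$ and no condition on its faces. We will see that each one determines a functor $\langle M\rangle:[1]^{\otimes n}\to\Bord_n$, whose top cell is the usual $n$-morphism when $M$ is globular.

\begin{thma}[See Theorems \ref{thm:graded} and \ref{thm:main}]
Fix a multiplicative tangential structure, for instance unoriented, oriented, spin or framed.
\begin{enumerate}
\item The sequence $(\Bord_n)_{n\ge0}$ is a graded $E_1$-algebra in $\SMCat_\omega$. Its unit is the point, and its multiplication
\[\Bord_n\otimes\Bord_m\longrightarrow\Bord_{n+m}\]
carries $\langle M\rangle\otimes\langle N\rangle$ to $\langle M\times N\rangle$.
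\item $\Bord_\infty$ is an $E_1$-algebra in $\SMCat_\omega$, and the canonical functors $\Bord_n\to\Bord_\infty$ are coherently multiplicative.
\end{enumerate}
In particular, $\Bord_\infty$ is an $E_1$-algebra in $(\Cat_\omega,\otimes)$.
\end{thma}

\begin{rmk*}
An algebra in $\SMCat_\omega$ is a categorical semiring, so Theorem A includes distributivity over disjoint union. The proof also gives an algebra in $\Cat_\omega$ of embedded bordisms, graded by dimension and codimension.
\end{rmk*}

\subsection*{Method}
Cubical $n$-bordisms cut along a grid form a presheaf of spaces $B_n$ on $\Delta^n$. These presheaves have a strictly associative external product. To transfer it, we prove:

\begin{thmb}[See Theorem \ref{thm:present}]
There is a canonical equivalence
\[\Bord_n\simeq\int^{a\in\Delta^n}B_n(a)\times\big([a_1]\otimes\dots\otimes[a_n]\big).\]
\end{thmb}

Thus a functor out of $\Bord_n$ extends uniquely to cubical bordisms, which it sends to lax cubes. The proof has three steps.
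\begin{enumerate}
\item By associativity of $\otimes$, the integral over two adjacent variables can be taken first.
\item In these two variables, bordisms form a double Segal space with companions. The companions are obtained by shearing a bordism along the antidiagonal.
\item By a theorem of Loubaton \cite{loubaton}, the integral is then unchanged if we require certain faces to be cylinders. A zigzag of such moves leads from cubical to globular bordisms.
\end{enumerate}

\begin{rmk*}
Folding cubes into globes, two adjacent directions at a time, is the method of Al-Agl, Brown and Steiner \cite{abs} for strict $\omega$-categories. Here each fold is an inclusion of spaces of bordisms, so that it involves no choices. From \cite{loubaton} we need only the two-dimensional case. We never make bordisms functorial in general maps of lax grids.
\end{rmk*}

Finally, Theorem A makes the compactification of field theories functorial.

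\begin{corc}[See Corollary \ref{cor:tft}]
A symmetric monoidal functor $Z:\Bord_{n+m}\to C$ determines a fully extended $n$-dimensional field theory $M\mapsto Z(M\times-)$, with values in the Gray internal hom $\llbracket\Bord_m,C\rrbracket$ of $m$-dimensional field theories.
\end{corc}

\subsection*{Future work}
We construct a graded algebra and its limit. We do not prove that these refine to an algebra filtered by the poset $\mathbb N$. Nor do we compare the framed case with the structure predicted by the cobordism hypothesis.

\subsection*{Outline}
Section \ref{sec:gr} contains the category theory, and Section \ref{sec:bord} the geometry. They are combined in Section \ref{sec:present} to prove Theorem B. In Section \ref{sec:product} we construct the product and pass to the limit $n=\infty$.

\subsection{Notation}
$\Cat_n$ is the $\infty$-category of (complete) $(\infty,n)$-categories, and $\Cat_\omega$ is the limit of these along the core functors. The subcategory $\Cat_n\subset\Cat_\omega$ is closed under colimits, and the globes and their boundaries are compact in $\Cat_\omega$. For $X\in\Psh(\calK)$ and $Q:\calK\to\Cat_\omega$, we write $X\star Q=\int^{k}X(k)\times Q(k)$. We abbreviate $\{i,\dots,n\}$ to $[i..n]$ and $S\cup\{i\}$ to $S+i$.

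\section{Gray realizations of multisimplicial spaces}\label{sec:gr}
In this section we study the integral of Theorem B for a general presheaf on $\Delta^n$. We compute it for globular presheaves (Corollary \ref{cor:glob}), and give a criterion for a map to induce an equivalence on it (Proposition \ref{prop:fubini}).

\subsection{Globular presheaves}

\begin{thm}[{\cite[Section 4]{campion}}]\label{thm:gray}
There is a monoidal structure $\otimes$ on $\Cat_\omega$, with unit $[0]$ and cocontinuous in each variable, with the following properties.
\begin{enumerate}
\item The full inclusion of the finite strongly loop-free Steiner complexes, with their strict Gray tensor product, is strong monoidal.
\item The suspension $\Sigma C$ is the pushout of $[1]\otimes C\leftarrow\partial[1]\otimes C\to\partial[1]$.
\end{enumerate}
\end{thm}

Of the two mirror-image conventions for $\otimes$, we use the one for which (2) holds with $\Hom_{\Sigma C}(0,1)=C$. By (1), $[b]\otimes[a]$ is obtained from $[a]\otimes[b]$ by reversing the $2$-cells, naturally in $[a],[b]\in\Delta$.

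For $\theta$ in Joyal's category $\Theta$, let $[a](\theta)$ be the wedge of $a$ copies of $\Sigma\theta$. Collapsing each $\{k\}\otimes\theta$ to a point gives a natural square of strict $\omega$-categories
\begin{equation}\label{eq:collapse}
\begin{tikzcd}
\Ob[a]\times\theta\ar[r]\ar[d]&{[a]\otimes\theta}\ar[d]\\
\Ob[a]\ar[r]&{[a](\theta).}
\end{tikzcd}
\end{equation}
It is a pushout in $\Cat_\omega$. This is clear for $a=0$ and is (2) for $a=1$, and all four corners take the spine decomposition of $[a]$ to a colimit.

\begin{Def}
For $a\in\Delta^n$ put $\square(a)=[a_1]\otimes\dots\otimes[a_n]$ and $G(a)=[a_1](G(a_2,\dots,a_n))$, both being $[0]$ when $n=0$. The \emph{Gray realization} of $X\in\Psh(\Delta^n)$ is $\Gr X=X\star\square$. We call $X$ \emph{globular} if each presheaf $X(a_1,\dots,a_{i-1},0,-)$ on $\Delta^{n-i}$ is constant.
\end{Def}

An \emph{$n$-fold Segal space} is a globular presheaf which is Segal in each variable. The $(\infty,n)$-category which it presents, its \emph{completion}, is $X\star G$ \cite{haugseng}. Every object of the completion comes from $X$, and its hom-categories are the completions of the fibers of $X(1,-)\to X(0,-)^2$ \cite[Section 1.2]{lurie-good}.

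\begin{lem}\label{lem:collapse}
Let $\calK$ have a terminal object, and let $Q:\calK\to\Theta$ send it to $[0]$. If $X\in\Psh(\Delta\times\calK)$ and $X(0,-)$ is constant, then the collapse map
\[X\star([-]\otimes Q)\to X\star[-](Q)\]
is an equivalence.
\end{lem}
\begin{proof}
Apply $X\star-$ to \eqref{eq:collapse}. Since $\Ob[a]=\Delta([0],[a])$, the left side becomes $X(0,-)\star Q\to X(0,-)\star[0]$. This is the product of a space with $\colim_\calK Q\to\colim_\calK[0]$, and both colimits are $[0]$.
\end{proof}

\begin{cor}\label{cor:glob}
If $X\in\Psh(\Delta^n)$ is globular, then $\Gr X\to X\star G$ is an equivalence.
\end{cor}
\begin{proof}
Factor the map through $X\star([-]\otimes G)$. The first factor is an equivalence by induction on $n$, applied to each $X(a_1,-)$. The second is an equivalence by Lemma \ref{lem:collapse}.
\end{proof}

\subsection{Companions}
A \emph{double Segal space} is a presheaf $D$ on $\Delta^2$ which is Segal in both variables. We call the first variable horizontal and the second vertical, and write $D_a$ for the Segal space $D(a,-)$. The morphisms of $D_0$ are the \emph{vertical arrows}, and those of $D_1$ are the \emph{squares}. We write $1_{(-)}:D_0\to D_1$ for the degeneracy, and $D\{x,y\}$ for the fiber of $D_1\to D_0\times D_0$ over a pair of objects.

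\begin{Def}
Let $\Sq(a,b)$ be the set of monotone maps $[a]\times[b]\to[1]$. A double Segal space $D$ \emph{has companions} if each vertical arrow is, up to a path in $D(0,1)$, the image of the nondegenerate vertical arrow under some map $\Sq\to D$.
\end{Def}

For a vertical arrow $f:x\to y$, such a map supplies a companion in the usual sense. This is a horizontal arrow $f_*$, a square $\eta:1_x\to f_*$ over $(\id,f)$ and a square $\varepsilon:f_*\to1_y$ over $(f,\id)$, such that $\varepsilon\eta\simeq1_f$ and the horizontal composite of $(\eta,\varepsilon)$ is $\id_{f_*}$.

The following is the effectivity theorem of \cite{loubaton} for categories internal to $(\infty,1)$-categories; see also \cite{lr}. It says that $D$ is the directed \v{C}ech nerve of $D_0\to\Gr D$.

\begin{thm}[Loubaton]\label{thm:loubaton}
Let $D$ be a double Segal space with companions such that every $D_a$ is complete. Then the following square is cartesian for all $a,b$:
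\[
\begin{tikzcd}
D(a,b)\ar[r]\ar[d]&\Map([a]\otimes[b],\Gr D)\ar[d]\\
D(0,b)^{a+1}\ar[r]&\Map([b],\Gr D)^{a+1}.
\end{tikzcd}
\]
\end{thm}

Segal spaces of bordisms are not complete, so we need a variant.

\begin{lem}\label{lem:homs}
Let $D$ be a double Segal space with companions. For objects $x,y$, the natural functor from the completion of $D\{x,y\}$ to $\Hom_{\Gr D}(x,y)$ is an equivalence.
\end{lem}
\begin{proof}
We first show that $D_1\to D_0\times D_0$ lifts isomorphisms. Let $f$ be an invertible vertical arrow, and choose homotopies $f^{-1}f\simeq\id$ and $ff^{-1}\simeq\id$ which induce the same homotopy $ff^{-1}f\simeq f$. Using one in each factor, we obtain in $D_1\times_{D_0}D_1$ a homotopy
\[(\eta,\varepsilon)\simeq(\eta,1_f)\circ(1_{f^{-1}},1_{f^{-1}})\circ(1_f,\varepsilon).\]
Horizontal composition turns this into $\id_{f_*}\simeq\eta\circ1_{f^{-1}}\circ\varepsilon$. Since also $\varepsilon\eta\simeq1_f$, both $\eta$ and $\varepsilon$ are invertible. Composing them horizontally with identity squares gives the required lifts of $(\id,f)$ and $(f,\id)$.

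Completion preserves the pullback $P\times_QR$ of Segal spaces whenever $P\to Q$ lifts isomorphisms. Indeed, the map to the pullback of the completions is always fully faithful, and the lifting property makes it essentially surjective. Let $\hat D$ be obtained by completing each $D_a$. It follows that $\hat D$ is a double Segal space and that $\hat D\{x,y\}$ is the completion of $D\{x,y\}$. Every vertical arrow of $\hat D$ comes from $D$, so $\hat D$ has companions. Moreover $\Gr D\simeq\int^a[a]\otimes\hat D_a\simeq\Gr\hat D$.

Now apply Theorem \ref{thm:loubaton} to $\hat D$ with $a=1$, and take vertical fibers over $(x,y)$. By Theorem \ref{thm:gray}(2), the fiber on the right is $\Map([b],\Hom_{\Gr D}(x,y))$.
\end{proof}

\begin{Def}\label{def:hor}
A map $D'\to D$ of double Segal spaces is a \emph{horizontal part} if $D'_0$ is constant, $D'(0,0)\to D(0,0)$ is an equivalence, and $D'_1\simeq D_1\times_{D_0\times D_0}(D_0'\times D_0')$.
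\end{Def}

\begin{prop}\label{prop:fubini}
Let $X'\to X$ be a map in $\Psh(\Delta^n)$, and let $|i-j|=1$. Regard the variable $i$ as horizontal and $j$ as vertical. Suppose that, for all values of the other variables, $X$ is a double Segal space with companions and $X'\to X$ is a horizontal part. Then $\Gr X'\to\Gr X$ is an equivalence.
\end{prop}
\begin{proof}
Suppose first that $n=2$ and $(i,j)=(1,2)$. Every object of $\Gr X$ or $\Gr X'$ comes from $X(0,0)\simeq X'(0,0)$. All vertical arrows of $X'$ are degenerate, so $X'$ has companions. Since $X'\{x,y\}\simeq X\{x,y\}$, the functor is fully faithful by Lemma \ref{lem:homs}. The case $(i,j)=(2,1)$ follows by reversing $2$-cells.

In general, let $k=\min(i,j)$. As $\otimes$ is associative and cocontinuous in each variable,
\[\Gr X\simeq\int^{b\in\Delta^{k-1},\ c\in\Delta^{n-k-1}}\square(b)\otimes\Gr X(b,-,-,c)\otimes\square(c),\]
naturally in $X$. So the case $n=2$ implies the claim.
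\end{proof}

\section{Multisimplicial spaces of bordisms}\label{sec:bord}
In this section we define spaces of bordisms which interpolate between the cubical and the globular ones (Definition \ref{def:B}). We then verify the hypotheses of Proposition \ref{prop:fubini} for them (Propositions \ref{prop:segal} and \ref{prop:comp}).

\subsection{Smooth families}
Let $\Cart$ be the category of the manifolds $\R^k$ and smooth maps. The \emph{shape} of a presheaf of sets $F$ on smooth manifolds is the colimit $|F|=\colim_{\Cart^\op}F$, taken in spaces. It agrees with the representing space of Madsen and Weiss, since both constructions preserve homotopy colimits and send each $\R^k$ to a point. The shape preserves finite products, so smooth homotopies induce homotopies.

A \emph{concordance} over $U$ is a section over $U\times\R$ which is independent of the second variable near $U\times(-\infty,0]$ and near $U\times[1,\infty)$. After reparametrization, any smooth deformation over $[0,1]$ gives one.

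\begin{prop}[{\cite[Propositions 2.17, 2.18 and A.6]{mw}}]\label{prop:mw}
Let $v:E\to F$ be a map of sheaves on smooth manifolds.
\begin{enumerate}
\item Suppose that every section of $F$ over a manifold $U$, lifted to $E$ near a closed set $A$, is concordant relative to $A$ to a section on which the lift extends to $U$. Then $|v|$ is an equivalence. If this holds just for $\dim U\le d$, then $|v|$ is bijective on $\pi_k$ for $k<d$.
\item Suppose that every concordance in $F$ starting at $v(e)$ lifts to a concordance starting at $e$. Then the shape preserves pullbacks along $v$.
\end{enumerate}
\end{prop}

The last statement in (1) is obtained by taking $U=S^k$ and $U=S^k\times\R$.

\begin{Def}\label{def:xi}
A \emph{multiplicative tangential structure} $\xi$ consists of:
\begin{itemize}
\item a compactly generated space $\xi(V,T)$ for each euclidean space $V$ and real vector space $T$ of the same finite dimension, continuously functorial in isometries of $V$ and isomorphisms of $T$;
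\item natural associative products $\xi(V,T)\times\xi(V',T')\to\xi(V\oplus V',T\oplus T')$;
\item points $e_V\in\xi(V,V)$, natural in isometries, with $e_0$ a unit and $e_{V\oplus V'}=e_Ve_{V'}$.
\end{itemize}
We require that $e_Vx$ and $xe_V$ correspond under the symmetry of $\oplus$, and that the connectivity of $x\mapsto xe_\R$ tend to infinity with the dimension.
\end{Def}

\begin{eg}
Taking $\xi(V,T)$ to be a point, $\pi_0\Iso(V,T)$ or $\Iso(V,T)$ gives unoriented, oriented or framed manifolds. The bar construction for the action of $\mathrm{Spin}(V)$ on $\Iso(V,T)$ gives spin manifolds. In each case $e_V$ is the identity of $V$.
\end{eg}

Fix $\xi$. Until Section \ref{sec:product}, fix also a dimension $n$, a codimension $p$ and a finite set $\Lambda$ of labels.

\begin{Def}
Let $U$ be a manifold and $O\subseteq U\times\R^n$ an open set. A \emph{family over $O$} is a submanifold $M\subseteq O\times\R^p$, proper over $O$, such that $M\to U$ is a submersion with $n$-dimensional fibers $M_u$. It is equipped with a locally constant map $M\to\Lambda$ and a continuous section of the bundle with fibers $\xi(\R^n,T_xM_u)$.

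For $J\subseteq[1..n]$, let $\pi_J:M\to\R^J$ be the projection. We call $M$ \emph{$J$-regular} at $(u,z)\in O$ if $\pi_J|_{M_u}$ is a submersion at every point above $z$.
\end{Def}

By properness, $J$-regularity is an open condition on $(u,z)$. It implies $J'$-regularity for $J'\subseteq J$.

\begin{obs}\label{obs:slice}
If $M$ is $J$-regular, then $M\to U\times\R^J$ is a submersion. Call its fibers \emph{slices}. For $J'\supseteq J$, being $J'$-regular is a condition on the individual slices. Orthogonal complements split $T_xM_u$ as $T\oplus\R^J$, where $T$ is tangent to the slice. So $M$, with its tangential structure, can be pulled back along any smooth map $U'\times\R^J\to U\times\R^J$. The result is a $J$-regular family whose slices are slices of $M$.
\end{obs}

\begin{Def}\label{def:B}
A \emph{pattern} is a monotone map $\sigma$ from the power set of $[1..n]$ to itself with $S\subseteq\sigma(S)$. For $a\in\Delta^n$, a section of the sheaf $\mathcal B^\sigma(a)$ over $U$ consists of:
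\begin{enumerate}
\item smooth functions $t^i_0\le\dots\le t^i_{a_i}$ on $U$ for each $i\in[1..n]$, the \emph{cuts};
\item the germ of a family $M$ along the closed \emph{box} $\{(u,z)\mid t^i_0(u)\le z_i\le t^i_{a_i}(u)\text{ for all }i\}$.
\end{enumerate}
At each point $(u,z)$ of the box we require $M$ to be $\sigma(S)$-regular, where $S=S(u,z)$ is the set of $i$ such that $z_i$ is one of the $t^i_k(u)$. Omitting and repeating cuts makes this functorial in $a$, by monotonicity of $\sigma$. We put $B^\sigma=|\mathcal B^\sigma|\in\Psh(\Delta^n)$.
\end{Def}

\begin{Def}\label{def:bord}
The identity pattern defines the \emph{cubical} bordisms $B=B^{\id}$. The \emph{globular} pattern is $\gl(S)=\bigcup_{i\in S}[i..n]$. We put
\[\Bord_n^{p,\Lambda}=B^{\gl}\star G,\qquad\Bord_n^\Lambda=\colim_p\Bord_n^{p,\Lambda},\]
and omit $\Lambda$ when it is a point. Sending $M$ to $M\times\R$, with the single cut $0$ in the last direction and the structure $xe_\R$, defines $\Bord_n^{p,\Lambda}\to\Bord_{n+1}^{p,\Lambda}$. The subscript $\infty$ denotes the colimit along these functors.
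\end{Def}

\begin{rmk}
This is the usual construction of the bordism category \cite{lurie-tft}, \cite{cs}: along a cut in direction $i$, the projection to the coordinates $i,\dots,n$ is a submersion. We use germs, where \cite{cs} records a contractible choice of neighborhoods. Proposition \ref{prop:segal} confirms that $B^{\gl}$ is an $n$-fold Segal space, so $\Bord_n^{p,\Lambda}$ is its completion. Cubical versions appear in \cite{cs} and \cite{chs}.
\end{rmk}

\subsection{Segal conditions}
For a system $t$ of constant, strictly increasing cuts, let $\mathcal B^\sigma_t\subseteq\mathcal B^\sigma(a)$ be the subsheaf with these cuts.

\begin{lem}\label{lem:fixed}
The inclusion $\mathcal B^\sigma_t\subseteq\mathcal B^\sigma(a)$ is an equivalence on shapes.
\end{lem}
\begin{proof}
We use Proposition \ref{prop:mw}(1). Take a section over $U$ whose cuts are $t$ on a neighborhood $V$ of a closed set $A$, and choose a representative $M$ of its germ. Let $\epsilon:U\to[0,\infty)$ be smooth, zero near $A$ and positive outside $V$. Move the $k$th cut in each direction by $sk\epsilon$, for $s\in[0,1]$. Each point $(u,z')$ of the new box is close to a point $(u,z)$ of the old box with $S(u,z')\subseteq S(u,z)$. So for small $\epsilon$ the regularity conditions persist, and we may assume that the cuts are strictly increasing.

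The increasing diffeomorphisms of $\R$ which carry the cuts in direction $i$ to those of $t$ form a nonempty convex set. A partition of unity gives a smooth family $\psi^i_u$ of them, equal to the identity near $A$. Transport $M$ and its cuts along the product of the maps $(1-s)\id+s\psi^i_u$. This preserves $J$-regularity for every $J$, and ends in $\mathcal B^\sigma_t$.
\end{proof}

\begin{lem}\label{lem:lift}
Fix a direction $i$, and let $t[k]$ be obtained from $t$ by keeping only the cut $t^i_k$ in that direction. Then $\mathcal B^\sigma_t\to\prod_k\mathcal B^\sigma_{t[k]}$ lifts concordances.
\end{lem}
\begin{proof}
Let $M$ be a section over $U$, and let $N^k$ be a concordance starting at its $k$th restriction. Choose a smooth $\lambda:U\times\R\to[0,1]$ which is $0$ near $U\times(-\infty,0]$ and $1$ near $U\times[1,\infty)$, and such that each $N^k$ is invariant under $(u,s)\mapsto(u,\lambda(u,s))$. This is possible because the $N^k$ are stationary near both ends.

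Choose representatives of the germs, and write $x$ for the $i$th coordinate. By openness and compactness, there is a smooth $\delta:U\to(0,\infty)$ with the following properties. The collars $|x-t^i_k|\le\delta(u)$ are disjoint. On the $k$th collar, near the box, $N^k$ is defined and $\{i\}$-regular for $s\in[0,1]$, and agrees with $M$ at $s=0$. It satisfies throughout the collar the regularity conditions which are required at $x=t^i_k$.

Let $\beta:\R\to[0,1]$ be smooth, supported in $(-1,1)$ and equal to $1$ near $0$. On the $k$th collar, pull back $N^k$ as in Observation \ref{obs:slice} along
\[(u,s,x)\longmapsto\Big(u,\ \lambda(u,s)\,\beta\big((x-t^i_k)/\delta(u)\big),\ x\Big).\]
Outside the collars use $M\times\R$. These families agree near the edges of the collars. The regularity conditions hold since they hold on slices. We obtain a concordance which starts at $M$ and restricts to the $N^k$.
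\end{proof}

\begin{Def}
For a pattern $\sigma$ and $i\ne j$, define a pattern $\sigma^{i\to j}$ by
\[\sigma^{i\to j}(S)=\begin{cases}\sigma(S+j)&i\in S,\\ \sigma(S)&i\notin S.\end{cases}\]
Informally, it requires the faces at the cuts in direction $i$ to be cylinders in direction $j$.
\end{Def}

\begin{prop}\label{prop:segal}
Let $\sigma$ be a pattern.
\begin{enumerate}
\item $B^\sigma$ is Segal in each variable.
\item With $i$ horizontal, $j$ vertical and the other variables fixed, $B^{\sigma^{i\to j}}\to B^\sigma$ is a horizontal part.
\item $B^{\gl}$ is globular.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), we may fix the cuts by Lemma \ref{lem:fixed}. Germs along adjacent closed boxes glue uniquely, so the Segal condition holds strictly for the sheaves $\mathcal B^\sigma_t$. The shape preserves these pullbacks by Lemma \ref{lem:lift} and Proposition \ref{prop:mw}(2).

For (2), the two patterns differ only at the cuts in direction $i$. So the pullback condition of Definition \ref{def:hor} holds strictly for fixed cuts, and passes to shapes in the same way. When $a_j=0$ the two sheaves are equal. When $a_i=0$, every point of the box has $i\in S$, so the condition imposed by $\sigma^{i\to j}$ does not depend on the cuts in direction $j$. Sliding these cuts linearly to $t^j_0$ is a deformation retraction onto the degenerate sections. This proves constancy.

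For (3), if $a_i=0$ then the same retraction applies to all directions $j>i$.
\end{proof}

\subsection{Companions by shearing}

\begin{Def}
Let $\tau$ be the transposition of $i$ and $j$. A pattern $\sigma$ is \emph{$(i,j)$-foldable} if
\[\sigma(T+j)\subseteq\tau\big(\sigma(T+i)\big)\qquad\text{for all }T\subseteq[1..n]\setminus\{i,j\}.\]
\end{Def}

\begin{prop}\label{prop:comp}
Let $\sigma$ be $(i,j)$-foldable. With $i$ horizontal, $j$ vertical and the other variables fixed, $B^\sigma$ has companions.
\end{prop}
\begin{proof}
\emph{Step 1: a model for $\Sq$.} Let $K(a,b)$ be the sheaf of smooth functions $x_0\le\dots\le x_a$ and $y_0\le\dots\le y_b$ such that no $x_k+y_l$ takes a value in $(0,1)$. Label $(k,l)$ by $0$ if $x_k+y_l\le0$, and by $1$ otherwise. This defines a map $|K|\to\Sq$. The points with a given labelling form a convex set. The set is nonempty: take $y_l=l$ and $x_k=1-m_k$, where $m_k$ is the number of $l$ such that $(k,l)$ has label $0$. Hence $|K|\simeq\Sq$.

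\emph{Step 2: the shear.} Write $(v,w)$ for the coordinates $i$ and $j$. By Lemma \ref{lem:fixed}, a vertical arrow is represented by a single manifold $M$ with box $\{0\}\times[0,1]\times P$, where $P$ is the box in the other directions. For $z\in P$, let $T$ be the set of those other directions in which $z$ lies on a cut. By openness, compactness and monotonicity of $\sigma$, there is $\delta>0$ such that for $|v|\le\delta$ and $z\in P$:
\begin{itemize}
\item[(a)] $M$ is defined and $\sigma(T+i)$-regular at $(v,w,z)$ for $w\in[-\delta,1+\delta]$;
\item[(b)] $M$ is $\sigma(T+i+j)$-regular at $(v,w,z)$ for $w$ within $\delta$ of $\{0,1\}$.
\end{itemize}
Choose a diffeomorphism $h:\R\to(-\delta,1+\delta)$ fixing $0$ and $1$. For $0<\epsilon\le\delta$, the formula
\[\Phi(x,y)=\big(\epsilon\tanh x,\ h(x+y)\big)\]
defines an open embedding of $\R^2$. Let $M'$ be the preimage of $M$ under $\Phi\times\id$. It is diffeomorphic to an open subset of $M$, and inherits its labels and tangential structure.

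\emph{Step 3: regularity.} A regularity condition which involves both $i$ and $j$ is invariant under this change of coordinates. So by (b), $M'$ is $\sigma(T+i+j)$-regular wherever $x+y\notin(0,1)$. We claim that, for small $\epsilon$, it is both $\sigma(T+i)$-regular and $\sigma(T+j)$-regular on the strip $x+y\in[0,1]$.

If $j\in\sigma(T+i)$, the first condition follows from (a) by the same invariance. The second follows because foldability then says $\sigma(T+j)\subseteq\sigma(T+i)$.

Otherwise write $\sigma(T+i)=R+i$ with $i,j\notin R$, so that $\sigma(T+j)\subseteq R+j$. By (a), $dv$ and the components of $d\pi_R$ are linearly independent on $M$. Up to nonzero factors,
\[dx=dv\qquad\text{and}\qquad dy=dv-\frac{\epsilon}{h'(x+y)\cosh^2x}\,dw.\]
On the strip, the last coefficient tends to zero uniformly with $\epsilon$. Linear independence is an open condition, and for each $T$ it holds on a compact set containing all the points in question. This proves the claim.

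\emph{Step 4: the companion.} By Step 3, equipping $M'$ with the cuts $x_k$ and $y_l$ defines a map of bisimplicial sheaves $K\to\mathcal B^\sigma$. Hence we get $\Sq\to B^\sigma$. The nondegenerate vertical arrow goes to $M'$ with the cuts $x_0=0$ and $(y_0,y_1)=(0,1)$.

It remains to connect this arrow to $M$. Each $\Phi_s=(1-s)\id+s\Phi$ is an open embedding whose first coordinate depends only on $x$. It preserves the segment $\{0\}\times[0,1]$ and fixes its endpoints. So the preimages of $M$ under $\Phi_s\times\id$ satisfy the regularity conditions along the box, and form the required path.
\end{proof}

\section{A cubical presentation of the bordism category}\label{sec:present}
In this section we prove Theorem B. The two preceding sections give the following move.

\begin{cor}\label{cor:move}
If $|i-j|=1$ and $\sigma$ is $(i,j)$-foldable, then $\Gr B^{\sigma^{i\to j}}\to\Gr B^\sigma$ is an equivalence.
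\end{cor}
\begin{proof}
Combine Propositions \ref{prop:fubini}, \ref{prop:segal} and \ref{prop:comp}.
\end{proof}

A move may destroy foldability in other pairs of directions. We will therefore also use moves backwards, to relax a condition.

\begin{thm}\label{thm:present}
The collapse map and the inclusion of globular into cubical bordisms induce equivalences
\[\Bord_n^{p,\Lambda}\xleftarrow{\ \simeq\ }\Gr B^{\gl}\xrightarrow{\ \simeq\ }\Gr B.\]
\end{thm}
\begin{proof}
The first map is an equivalence by Corollary \ref{cor:glob} and Proposition \ref{prop:segal}(3). Call a pattern $\sigma$ \emph{good} if $\Gr B^\sigma\to\Gr B$ is an equivalence. In the situation of Corollary \ref{cor:move}, $\sigma$ is good if and only if $\sigma^{i\to j}$ is. We must show that $\gl$ is good, which is trivial for $n\le1$.

For $1\le r\le n$ let
\[\gamma_r(S)=S\cup\bigcup_{i\in S,\ i<r}[i..n].\]
Then $\gamma_1=\id$ and $\gamma_n=\gl$. Suppose that $r<n$ and that $\gamma_r$ is good. For $A\subseteq[r..n]$ and $d\ge r$ define a pattern
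\[\sigma_{A,d}(S)=\begin{cases}\gamma_r(S)\cup[d..n]&A\subseteq S,\\ \gamma_r(S)&\text{otherwise.}\end{cases}\]
We have $\sigma_{\{n\},n}=\gamma_r$ and $\sigma_{\{r\},r}=\gamma_{r+1}$. So it suffices to show, for $r\le d<n$, that if $\alpha=\sigma_{\{d+1\},d+1}$ is good then so is $\sigma_{\{d\},d}$.

Put $\beta=\sigma_{\{d,d+1\},d}$. Since $\gamma_r(S+k)=\gamma_r(S)+k$ for $k\ge r$, we have
\begin{equation}\label{eq:zigzag}
\alpha^{d+1\to d}=\sigma_{\{d+1\},d}=\beta^{d+1\to d},\qquad\beta^{d\to d+1}=\sigma_{\{d\},d}.
\end{equation}
Let $T$ be disjoint from $\{d,d+1\}$. Then $\gamma_r(T)$ contains both or neither of $d$ and $d+1$, and
\begin{align*}
\beta(T+d)&=\gamma_r(T)+d,&\beta(T+(d+1))&=\gamma_r(T)+(d+1),\\
\alpha(T+d)&=\gamma_r(T)+d,&\alpha(T+(d+1))&\supseteq\gamma_r(T)+(d+1).
\end{align*}
Thus $\alpha$ is $(d+1,d)$-foldable, and $\beta$ is both $(d+1,d)$-foldable and $(d,d+1)$-foldable. By \eqref{eq:zigzag}, the patterns $\sigma_{\{d+1\},d}$, $\beta$ and $\sigma_{\{d\},d}$ are good, in that order.
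\end{proof}

The equivalences are natural in $p$. Taking the colimit over $p$ gives Theorem B.

\begin{Def}
For a point $M$ of $B(a)$, we write $\langle M\rangle:\square(a)\to\Gr B\simeq\Bord_n^{p,\Lambda}$ for the corresponding structure map of the coend. If $M$ is globular, this is the collapse $\square(a)\to G(a)$ followed by the pasting diagram which $M$ defines.
\end{Def}

\section{The product of bordisms}\label{sec:product}
In this section we prove Theorem A. We first let $n$, $p$ and $\Lambda$ vary, and obtain the graded algebra (Theorem \ref{thm:graded}). To pass to $n=\infty$ we must compare the different positions in which a new direction can be inserted (Theorem \ref{thm:main}).

We use two standard properties of Day convolution \cite[Sections 2.2.6 and 4.8.1]{ha}. Its algebras are the lax monoidal functors, and left Kan extension along a monoidal functor is monoidal. In particular, the colimit of a lax monoidal functor is an algebra.

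\subsection{The graded algebra}

\begin{Def}\label{def:sm}
Give the category $\Fin_*$ of finite pointed sets $\Lambda_+$ the smash product. Then $\SMCat_\omega\subseteq\Fun(\Fin_*,\Cat_\omega)$ consists of the functors $F$ with $F(\Lambda_+)\simeq\prod_\Lambda F(S^0)$. This condition is stable under $F\mapsto F(\Lambda_+\wedge-)$ and under both Gray internal homs. So $\SMCat_\omega$ is an exponential ideal for Day convolution, and we give it the reflected monoidal structure.
\end{Def}

An algebra in $\SMCat_\omega$ is thus a lax monoidal functor $\Fin_*\to\Cat_\omega$ which satisfies this condition. Its value at $S^0$ is an algebra in $\Cat_\omega$.

A map of pointed sets acts on bordisms by relabelling, and by deleting the components sent to the base point. This makes $\Lambda_+\mapsto\Bord_n^\Lambda$ the usual symmetric monoidal category of bordisms \cite{cs}. To check the condition, fix the cuts. Placing $\Lambda$ many bordisms at distinct heights in a new coordinate of $\R^{p+1}$ gives a homotopy inverse to the Segal map as $p\to\infty$, and completion preserves finite products.

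Let $\Ord$ be the category of finite linear orders $n=[1..n]$ and increasing injections, monoidal under ordinal sum. For a functor $F$ on $\Ord$ and a countable linear order $I$, let $F(I)$ be the filtered colimit of $F(J)$ over the finite $J\subseteq I$. In particular $F(\omega)=\colim(F(0)\to F(1)\to\cdots)$. The next lemma is an ordered variant of B\"okstedt's device for making a sequential colimit multiplicative.

\begin{lem}\label{lem:ord}
If $F(I)\to F(J)$ is an equivalence for each increasing injection of countably infinite linear orders, then $F(\omega)\to\colim_{\Ord}F$ is an equivalence.
\end{lem}
\begin{proof}
The extension of $F$ to countable linear orders is a left Kan extension, so it has the same colimit. For any countable $K$, the category of infinite orders $I$ under $K$ is contracted by the natural zigzag $I\to I+\omega\leftarrow K+\omega$. So the infinite orders are cofinal, and the case $K=\emptyset$ shows that they form a weakly contractible category. The functor $F$ inverts all of its morphisms.
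\end{proof}

\begin{cons}\label{cons:L}
Write $\mathcal B_n^{p,\Lambda}$ for the cubical bordisms, viewed as a presheaf of sets on $\Delta^n\times\Cart$. Its category of elements is a functor of $(n,p,\Lambda_+)\in\Ord\times\Ord\times\Fin_*$, as follows. A map $p\to p'$ acts by the coordinate inclusion $\R^p\to\R^{p'}$. A map $n\to n'$ sends $M$ to $M\times\R^{n'-n}$ with the structure $xe_{\R^{n'-n}}$, transported along the coordinate isometry $\R^n\oplus\R^{n'-n}\cong\R^{n'}$. Each new direction has index $[0]$ and the single cut $0$. Let
\[q:\calE\to\Ord\times\Ord\times\Fin_*\]
be the associated cocartesian fibration of ordinary categories.

Given sections $M$ over $U$ and $N$ over $U'$, the product $M\times N$ is a section over $U\times U'$. We concatenate the cuts, take labels in $\Lambda\times\Lambda'$, and multiply the tangential structures. The cubical regularity condition holds because a product of submersions is a submersion. By the axioms of Definition \ref{def:xi}, this product is associative and commutes with inserting directions. So $\calE$ is a monoidal category whose unit is the point, and $q$ is monoidal.

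The functor $\calE\to\Cat_\omega$ which sends a bordism of index $a$ to $\square(a)$ is monoidal, by Theorem \ref{thm:gray}(1). Its left Kan extension along $q$ is therefore a lax monoidal functor
\[L:\Ord\times\Ord\times\Fin_*\to\Cat_\omega.\]
Since $q$ is cocartesian, $L$ is computed by colimits over the fibers. So by Theorem \ref{thm:present},
\[L(n,p,\Lambda_+)\simeq\Gr|\mathcal B_n^{p,\Lambda}|\simeq\Bord_n^{p,\Lambda}.\]
This equivalence is natural in $p$ and $\Lambda_+$. It is also natural for the initial inclusions $n\to n+1$, since these preserve globular bordisms and commute with the collapse maps.
\end{cons}

\begin{thm}\label{thm:graded}
The categories $\Bord_n^p$ form a bigraded $E_1$-algebra in $\Cat_\omega$. The assignment $n\mapsto\Bord_n$ extends to a lax monoidal functor $\Ord\to\SMCat_\omega$, and in particular is a graded $E_1$-algebra. In both cases the unit is the point, and the multiplication carries $\langle M\rangle\otimes\langle N\rangle$ to $\langle M\times N\rangle$.
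\end{thm}
\begin{proof}
The first claim is obtained by restricting $L$. The descriptions of the unit and multiplication hold because the unit of the Kan extension is a monoidal transformation.

For the second claim, take the colimit of $L$ over $p\in\Ord$. The result is lax monoidal in $(n,\Lambda_+)$, and we must identify its values with $\Bord_n^\Lambda$. We use Lemma \ref{lem:ord}. For an infinite order $I$, the value $L(n,I,\Lambda_+)$ is the Gray realization of the bordisms embedded in finite-dimensional subspaces of $\R^{\oplus I}$. These are functorial in all linear injections, and a straight line of linear injections induces a homotopy. Any two linear injections $\R^{\oplus I}\to\R^{\oplus J}$ are joined by three such lines: move one to the even coordinates and the other to the odd coordinates. So the coordinate inclusion acts up to homotopy as an isomorphism.
\end{proof}

\begin{rmk}
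By Theorem \ref{thm:present}, $\Bord^p_n\otimes\Bord^{p'}_m$ is the colimit of the grids $\square(a)\otimes\square(a')$ over pairs $(M,N)$. Hence the multiplication is the unique functor which sends $\langle M\rangle\otimes\langle N\rangle$ to $\langle M\times N\rangle$ naturally in $M$ and $N$.
\end{rmk}

\subsection{Passing to infinite dimension}
Fix $p$ and $\Lambda$ again, and write $L(n)=L(n,p,\Lambda_+)$.

\begin{lem}\label{lem:rotate}
For any two maps $\alpha,\alpha':n\to m$ in $\Ord$, there is an autoequivalence $\rho$ of $L(m)$ with $L(\alpha')\simeq\rho\circ L(\alpha)$.
\end{lem}
\begin{proof}
Let $\iota_i:m-1\to m$ omit $i$. Any two maps $n\to m$ are related by a sequence of replacements $\iota_{i+1}\beta\leftrightarrow\iota_i\beta$. So we may take $\alpha=\iota_{i+1}$ and $\alpha'=\iota_i$.

Let $X$ and $Y$ be the presheaves of $m$-dimensional bordisms with the patterns $\id^{i\to i+1}$ and $\id^{i+1\to i}$. The identity pattern is foldable in all pairs of directions, so $\Gr X\simeq L(m)\simeq\Gr Y$ by Corollary \ref{cor:move}. Consider the rotation $(z_i,z_{i+1})\mapsto(-z_{i+1},z_i)$ of $\R^m$, acting also on the first argument of $\xi$. It gives an isomorphism
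\[X(\dots,[a],[b],\dots)\cong Y(\dots,[b]^\op,[a],\dots).\]
The insertion $\iota_{i+1}$ lands in $X$, with $b=0$. Since $e_\R$ is invariant under $-1$, the rotation carries it to the insertion $\iota_i$.

There are collapse maps $[a]\otimes[b]\to[a]([b])\leftarrow[b]^\op\otimes[a]$. The second is obtained from the collapse map of $[a]\otimes[b]^\op$ by reversing $2$-cells. The presheaf $X(\dots,0,-,\dots)$ is constant in $b$ by Proposition \ref{prop:segal}(2). Integrate first over $a$ and $b$, and apply Lemma \ref{lem:collapse}. We get equivalences
\[\Gr X\xrightarrow{\ \simeq\ }X\star\big(\dots\otimes[a]([b])\otimes\cdots\big)\xleftarrow{\ \simeq\ }\Gr Y.\]
Both collapse maps are the identity when $b=0$. So the resulting autoequivalence of $L(m)$ carries $L(\iota_{i+1})$ to $L(\iota_i)$.
\end{proof}

\begin{Def}
A functor in $\Cat_\omega$ is \emph{$k$-surjective} if it is essentially surjective and, when $k>0$, is $(k-1)$-surjective on all hom-categories. Equivalently, for $j\le k$, any lift of the boundary of a $j$-cell extends to a lift of the cell. A functor is \emph{conservative} if it reflects invertibility of cells of every positive dimension.
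\end{Def}

\begin{lem}\label{lem:whitehead}
A conservative functor $f$ which is $k$-surjective for all $k$ is an equivalence.
\end{lem}
\begin{proof}
The hypotheses pass to hom-categories, so it suffices to treat spaces of objects. We show by induction on $m$ that every such $f$ is $m$-connected on spaces of objects. For $m=0$ this is essential surjectivity. The space of paths from $x$ to $y$ is the union of the invertible components in the space of objects of $\Hom(x,y)$. By conservativity, it is the preimage of the space of paths from $fx$ to $fy$. So $f$ is $(m-1)$-connected on path spaces, by the inductive hypothesis for the hom-categories.
\end{proof}

\begin{lem}\label{lem:surj}
For each $k$ there is $n_0$ such that $L(\alpha)$ is $k$-surjective for every $\alpha:n\to m$ with $n\ge n_0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rotate} and closure under composition, it suffices to treat the initial inclusion $n\to n+1$. Let $P_n^j=B^{\gl}(1,\dots,1,0,\dots,0)$, with $j$ ones, be the space of $j$-cells of the $n$-fold Segal space of bordisms. We claim that for fixed $j$ the connectivity of $P_n^j\to P_{n+1}^j$ tends to infinity with $n$.

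Fix the cuts, placing them at $0$ in the directions $J=[j+1..n]$. A section is then $J$-regular, and all its regularity conditions are conditions on slices. Pulling back along the scalings $z_J\mapsto sz_J$, as in Observation \ref{obs:slice}, is a deformation retraction onto the product families $N\times\R^J$. These are the $j$-dimensional globular bordisms $N$ with a section of $\xi(\R^n,TN\oplus\R^{n-j})$. On them, our map multiplies the section by $e_\R$.

Let $c_n$ be the connectivity of multiplication by $e_\R$. A family $N$ over $U$ has dimension $j+\dim U$. By obstruction theory, the hypothesis of Proposition \ref{prop:mw}(1) holds for $\dim U\le c_n-j$. As $c_n\to\infty$, the claim follows.

The space of $j$-cells with a given boundary is a fixed finite limit of the spaces $P_n^i$ with $i\le j$. So for large $n$ and all $j\le k$, our map is surjective on the components of these spaces. Completion is essentially surjective and commutes with passage to hom-categories. Hence $\Bord_n^{p,\Lambda}\to\Bord_{n+1}^{p,\Lambda}$ is $k$-surjective.
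\end{proof}

\begin{thm}\label{thm:main}
The canonical functor $\Bord_\infty\to\colim_{n\in\Ord}\Bord_n$ is an equivalence. Consequently $\Bord_\infty$ is an $E_1$-algebra in $\SMCat_\omega$, and the functors $\Bord_n\to\Bord_\infty$ form a monoidal transformation. In particular the squares
\[
\begin{tikzcd}
\Bord_n\otimes\Bord_m\ar[r]\ar[d]&\Bord_{n+m}\ar[d]\\
\Bord_\infty\otimes\Bord_\infty\ar[r]&\Bord_\infty
\end{tikzcd}
\]
commute, and the multiplication of $\Bord_\infty$ carries $\langle M\rangle\otimes\langle N\rangle$ to $\langle M\times N\rangle$.
\end{thm}
\begin{proof}
Let $I\subseteq J$ be countably infinite linear orders. We show that $L(I)\to L(J)$ satisfies the hypotheses of Lemma \ref{lem:whitehead}.

Take a cell of dimension at most $k$ in $L(J)$, with a lift of its boundary to $L(I)$. By compactness these come from $L(J_1)$ and $L(I_0)$, for finite $I_0\subseteq I$ and $I_0\subseteq J_1\subseteq J$. Since $I$ is infinite, we may take $I_0$ as large as we like. The cell then lifts by Lemma \ref{lem:surj}.

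Now let $x$ be a cell of $L(I_0)$ which becomes invertible in $L(J)$, hence in some such $L(J_1)$. Choose $I_0\subseteq I_1\subseteq I$ with $|I_1|=|J_1|$. By Lemma \ref{lem:rotate}, $L(I_1)$ and $L(J_1)$ are equivalent under $L(I_0)$. So $x$ is invertible in $L(I_1)$, and our functor is conservative.

By Lemma \ref{lem:ord} we conclude that $\Bord_\infty^{p,\Lambda}\to\colim_{n\in\Ord}L(n,p,\Lambda_+)$ is an equivalence. It is natural in $p$ and $\Lambda_+$. Take the colimit over $p\in\Ord$, which was computed in the proof of Theorem \ref{thm:graded}. We find that $\Lambda_+\mapsto\Bord_\infty^\Lambda$ is the left Kan extension of $L$ along the projection to $\Fin_*$. It is therefore lax monoidal, and the unit of this Kan extension is a monoidal transformation. Finally it lies in $\SMCat_\omega$, because it is a filtered colimit of objects of $\SMCat_\omega$.
\end{proof}

For $A,C\in\SMCat_\omega$, let $\llbracket A,C\rrbracket$ be the value at $C$ of the right adjoint of $-\otimes A$. Its objects are the symmetric monoidal functors $A\to C$. Its morphisms are the (op)lax monoidal transformations, which Johnson-Freyd and Scheimbauer \cite{jfs} use to describe relative field theories.

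\begin{cor}\label{cor:tft}
A symmetric monoidal functor $Z:\Bord_{n+m}\to C$ determines a symmetric monoidal functor
\[\Bord_n\to\llbracket\Bord_m,C\rrbracket,\qquad\langle M\rangle\longmapsto\big(\langle N\rangle\mapsto Z\langle M\times N\rangle\big).\]
The construction is natural in $Z$ and coherently compatible with iteration.
\end{cor}
\begin{proof}
Take the adjoint of $\Bord_n\otimes\Bord_m\to\Bord_{n+m}\to C$. Compatibility with iteration is the associativity of Theorem \ref{thm:graded}.
\end{proof}

\end{document}
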